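\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\def\PP{\mathbb{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\fF{\mathfrak{F}}
\def\fS{\mathfrak{S}}
\def\II{\mathrm{II}}
\def\ip#1#2{\langle #1,#2\rangle}

\title{Classification of the Ovoids of Small Degree\\ in Hyperbolic Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the ovoids of $Q^+(2n+1,q)$, $n\ge3$, that lie on an irreducible $n$-dimensional variety of degree at most a small power of $q$. There are none for $n\ge4$. For $n=3$ they are the unitary and Desarguesian ovoids of Kantor, so there are none when $q\equiv1\pmod 6$. The result holds in every characteristic. The proof studies the singular points at which the conjugate components of an associated hypersurface must meet.
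\end{abstract}

\section{Introduction}

An \emph{ovoid} of the hyperbolic quadric $Q^+(2n+1,q)$ is a set of $q^n+1$ of its points, no two of which are orthogonal. Ovoids are plentiful for $n\le2$. Deciding when they exist for $n\ge3$ is one of the central problems on finite polar spaces.

Kantor \cite{K} described two families in $Q^+(7,q)$:
\begin{center}
the \emph{unitary} ovoids, for $q\equiv0,2\pmod3$;\\
the \emph{Desarguesian} ovoids, for $q$ even.
\end{center}
For $q\equiv0\pmod 3$ the unitary ovoids lie in a parabolic quadric $Q(6,q)$, and are also due to Thas \cite{T}. Conway, Kleidman and Wilson \cite{CKW} constructed ovoids for all prime $q$. To our knowledge no ovoid of $Q^+(7,q)$ is known when $q\equiv1\pmod6$ is not prime, and none at all is known for $n\ge4$. Blokhuis and Moorhouse \cite{BM} excluded $n\ge4$ in characteristics $2$ and $3$, and excluded large $n$ in each fixed characteristic.

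In suitable coordinates every ovoid has the form
\[
O(F)=\{(1,x,F(x),-x\cdot F(x)) : x\in GF(q)^n\}\cup\{(0,\dots,0,1)\}
\]
for a polynomial map $F$. It is natural to ask which ovoids arise when the degree of $F$ is small compared with $q$. For monomial hyperovals the analogous question was the conjecture of Segre and Bartocci, proved by Hernando and McGuire \cite{HM} and extended to polynomials in \cite{CS}. It was answered for ovoids of $Q(4,q)$ by Bartoli and Durante \cite{BD}, and for $Q(6,q)$ by Bartoli, Durante and Grimaldi \cite{BDG}. The closest earlier work on $Q^+(7,q)$ that we know is \cite{BDGT}, which treats $\deg F\le3$.

We answer the question for all degrees and all $n\ge3$, without requiring a polynomial parametrization.

\begin{theo}\label{main}
For each $n\ge3$ there is a constant $c=c(n)$ with the following property. Let $V\subset Q^+(2n+1,q)$ be an absolutely irreducible variety over $GF(q)$ of dimension $n$ and degree at most $d$, where $d\ge2$ and $q>d^{\,c}$. If $V$ contains at least $q^n$ points of an ovoid $O$, then $n=3$ and $O$ is a unitary or a Desarguesian ovoid.
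\end{theo}

Both families do occur, on threefolds of degree $6$. The affine part of $O(F)$ lies on a variety of degree at most $(1+\deg F)^n$, which gives the following.

\begin{coro}
Let $n\ge3$, $e\ge1$ and $q>(e+1)^{nc}$. If $\deg F\le e$ and $O(F)$ is an ovoid, then $n=3$, $q\not\equiv1\pmod6$, and $O(F)$ is unitary or Desarguesian.
\end{coro}

An ovoid of $Q(6,q)$ is also an ovoid of $Q^+(7,q)$, so Theorem \ref{main} extends the classification in \cite{BDG} from polynomial maps to arbitrary threefolds, with a weaker bound on $q$. It says nothing about ovoids of large degree, and so does not decide the unrestricted existence problem.

The plan of the proof is that of \cite{HM}, which builds on \cite{JMW}. The Weil bound forces a certain hypersurface to split into conjugate components. These components have to meet, and they can meet only at singular points. In \cite{HM} the hypersurface is a plane curve, and the intersection points are counted by Bezout's theorem. Here the components meet in positive dimension, and we show that their intersection consists of lines. For this we use Gauss maps and second fundamental forms, in the manner of \cite{GH}, taking care over inseparability.

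Section \ref{back} reduces the problem to geometry. Section \ref{sing} locates the singular points, and Section \ref{gauss} studies the Gauss map. In Section \ref{kantor} we factorize the hypersurface for Kantor's ovoids and recognize the unitary one by its lines. Sections \ref{odd} and \ref{even} treat odd and even $q$.

\section{Background}\label{back}

Let $k=GF(q)$ have characteristic $p$ and algebraic closure $K$. Let $W$ be a $k$-space of dimension $2n+2$, $n\ge3$, with a hyperbolic quadratic form $Q$, polar form $\ip{\ }{\ }$ and quadric $\cQ$. A subspace is \emph{isotropic} if the polar form vanishes on it, and \emph{singular} if $Q$ does. A maximal singular subspace is a \emph{generator}. There are two families of generators, each defined over $k$.

Let $V\subset\cQ$ be an absolutely irreducible variety of dimension $n$ over $k$. Let $\Delta$ be the diagonal of $V\times V$, and put
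\[
D=\{(P_1,P_2)\in V\times V: P_1\perp P_2\}.
\]
We call $V$ \emph{exceptional} if $\Delta$ is the only absolutely irreducible closed variety $Z$ over $k$ with $\Delta\subseteq Z\subseteq D$.

\begin{theo}\label{weil}
There is a constant $c(n)$ such that, if $\deg V\le d$, $d\ge 2$, $q>d^{\,c}$, and $V$ contains a set $O$ of $q^n$ pairwise non-orthogonal rational points, then $V$ is exceptional.
\end{theo}

\begin{proof}
Take an affine chart meeting $V$, so that $V\times V$ lies in affine space of dimension $N=4n+2$. The degree of a closed set means the sum of the degrees of its components. Call a number \emph{bounded} if it is at most a power of $d$ whose exponent depends only on $n$.

A closed set of degree $\delta$ is cut out by polynomials of degree at most $\delta$, and such polynomials cut out a set of degree at most $\delta^N$ \cite{H}. A closed set of dimension $m$ and degree $\delta$ has at most $\delta q^m$ rational points. If it is absolutely irreducible and defined over $k$, and $q>2(m+1)\delta^2$, then by \cite[Theorem 7.1]{CM} its number of rational points differs from $q^m$ by at most
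\begin{equation}\label{lw}
(\delta-1)(\delta-2)q^{m-1/2}+5\delta^{13/3}q^{m-1}.
\end{equation}

Suppose that $\Delta\subsetneq Z_0\subseteq D$, with $Z_0$ absolutely irreducible over $k$. Start with the set $D$. As long as several of its components contain $Z_0$, replace it by the intersection of those components. The set remains defined over $k$, and the largest dimension of a component containing $Z_0$ drops. After at most $2n$ steps a unique component $Z$ contains $Z_0$. It is absolutely irreducible and defined over $k$, with dimension $m>n$ and bounded degree $\delta$.

Let $E$ be the set of rational points of $V$ in the chart that are not in $O$. By (\ref{lw}), $|E|/q^{n-1/2}$ is bounded. Every rational point of $Z$ lies on $\Delta$ or has an entry in $E$.

Choose a transcendence basis of $k(Z)$ consisting of $n$ coordinates of the first entry and $m-n$ of the second. Each coordinate satisfies an equation of degree at most $\delta$ over this basis. At most $N\delta^2q^{m-1}$ rational points of $Z$ annihilate one of the leading coefficients. Of the others, at most $\delta^N|E|q^{m-n}$ have their first entry in $E$. The same holds for the second entry. Hence $|Z(k)|/q^{m-1/2}$ is bounded, which contradicts (\ref{lw}) when $c$ is large.
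\end{proof}

It remains to classify exceptional varieties. \emph{From now on $V$ is exceptional.} By \cite{BM} we may assume that $n=3$ if $p=2$.

Let $\kappa=k(V)$, with algebraic closure $\Omega\supset K$. Let $P\in V(\kappa)$ be the generic point, represented by a vector $X\in W\otimes\kappa$. Objects attached to $P$ specialize to \emph{general} points of $V$, that is, to the points of a dense open set. A subvariety of $V_\Omega$ is \emph{stable} if it is invariant under $\mathrm{Aut}(\Omega/\kappa)$.

The next lemma is a form of the familiar fact that a smooth rational point lies on a component defined over the ground field.

\begin{lemma}\label{rat}
\begin{itemize}
\item[(i)] No irreducible variety $\Gamma$ of positive dimension with $P\in\Gamma\subseteq V_\Omega\cap P^\perp$ is stable.
\item[(ii)] If a subscheme of $V_\kappa$ is supported in $P^\perp$ and has dimension at least $m\ge1$ at $P$, then its tangent space at $P$ has dimension at least $m+1$.
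\item[(iii)] A rational map on $V$, defined over $k$, whose fibre through $P$ lies in $P^\perp$ is generically finite.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the closure of the image of $\{P\}\times\Gamma$ in $(V\times V)_K$ is irreducible, lies in $D$, and properly contains $\Delta$. If $\Gamma$ is stable then this closure is defined over $k$, a contradiction.

If (ii) fails, the subscheme is smooth at $P$. Its unique component through $P$ is then stable.

In (iii), the points lying on two components of the geometric generic fibre form a proper closed subset defined over the function field of the image. This subset does not contain the generic point of $V$. So exactly one component passes through $P$. It is stable, and by (i) it is a point.
\end{proof}

\section{Singular Points}\label{sing}

The equation of $D$ is
\[
s(P_1,P_2)=\ip{X(P_1)}{X(P_2)},
\]
and we write $s_{P_1}$ for the function $s(P_1,\cdot)$. Derivations $u$ of $\kappa$ over $k$ act on the coordinates of $X$, and we identify them with tangent vectors at $P$. The vectors $X$ and $uX$ span the tangent space $T=T_P$ to the cone over $V$, of dimension $n+1$. Since $Q(X)=0$ we have $X\in T^\perp$. The Taylor expansion of $s_P$ at $P$ begins with the quadratic form $-Q(uX)$.

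Since $V$ is exceptional, $D\ne V\times V$, and Frobenius fixes no component of $D$ that contains $\Delta$. So there are at least two such components, $D_1$ and $D_2$. Let $\Sigma$ be a component of $D_1\cap D_2$ containing $\Delta$. We write $\Sigma(P_1)$ for its fibre over a first entry $P_1$.

\begin{lemma}\label{sigma}
The general fibres of both projections $\Sigma\to V$ have dimension at least $n-2$. A general point $(P_1,P_2)$ of $\Sigma$ satisfies $P_1\perp T_{P_2}$ and $P_2\perp T_{P_1}$.
\end{lemma}

\begin{proof}
The variety $V\times V$ is smooth at the generic point of $\Delta$, so $\dim\Sigma\ge2n-2$. Both projections are dominant. Thus $P_1$ and $P_2$ are smooth points of $V$, and $s$ is divisible at $(P_1,P_2)$ by the product of local equations of $D_1$ and $D_2$. Its first derivatives therefore vanish there.
\end{proof}

Put $\Pi=\Pi_P=T\cap T^\perp$, and let $r$ be the rank of the polar form on $T$. Then $\dim\Pi=n+1-r$.

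\begin{lemma}\label{rank}
We have $r\le1$, and $r=0$ if $p=2$. A general point $(P_1,P_2)$ of $\Sigma$ satisfies $P_1\in\Pi_{P_2}$ and $P_2\in\Pi_{P_1}$.
\end{lemma}

\begin{proof}
The scheme $V\cap\PP(T^\perp)$ lies in $P^\perp$ and contains $\Sigma(P)$. So it has dimension at least $n-2\ge1$ at $P$. Its tangent space there is $\Pi/\langle X\rangle$, of dimension $n-r$. Lemma \ref{rat}(ii) gives $r\le1$. If $p=2$ the polar form is alternating, so $r=0$.

If $r=0$ then $T^\perp=\Pi$. If $r=1$ then $T/\Pi$ and $T^\perp/\Pi$ are nondegenerate of dimension one, so every singular vector of $T$ or $T^\perp$ lies in $\Pi$. The last assertion now follows from Lemma \ref{sigma}.
\end{proof}

\section{The Gauss Map}\label{gauss}

Let $\gamma$ be the rational map $P\mapsto\Pi_P$ from $V$ to the Grassmannian, and let $Y$ be the closure of its image. By Lemma \ref{rat}(iii), $\gamma$ is generically finite. It may be inseparable, so we work with the tangent space of $Y$ rather than with the differential of $\gamma$.

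The space $\Pi$ is the scalar extension of a space $\Pi_0$ over $\kappa_0=k(Y)$. A derivation of $\kappa_0$ induces a linear map $\Pi_0\to (W\otimes\kappa_0)/\Pi_0$, and is determined by this map. After extending scalars to $\kappa$, these maps form the tangent space
\[
\cT\subseteq\mathrm{Hom}(\Pi,(W\otimes\kappa)/\Pi)
\]
of $Y$ at $\gamma(P)$, which has dimension $n$. Define a linear map $B$ on $\cT$ by $B(\xi)=\xi(X)$.

\begin{lemma}\label{B}
The rank of $B$ is at most one.
\end{lemma}

\begin{proof}
Let $Z\subset Y_\kappa$ be the scheme of subspaces that contain $X$. Its tangent space at $\gamma(P)$ is $\ker B$. By Lemma \ref{rank} it contains the image of $\Sigma(P)$, so it has dimension at least $n-2$ at $\gamma(P)$.

Suppose that $\dim\ker B\le n-2$. Then $Z$ is smooth of dimension $n-2$ at $\gamma(P)$. Near $P$, the map $\gamma$ is a finite purely inseparable map followed by an \'etale map. H$\gamma^{-1}(Z)$ therefore has exactly one component through $P$, of dimension $n-2$. This component is stable. It lies in $P^\perp$, because $P\in\Pi_{P'}$ implies $P\perp P'$. This contradicts Lemma \ref{rat}(i).
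\end{proof}

Let $R$ be the space of derivations $u$ with $uX\in\Pi$. It has dimension $n-r$, and $\Pi$ is spanned by $X$ and $RX$.

\begin{lemma}\label{nondeg}
There exist $u,v\in R$ with $uvX\notin\Pi$.
\end{lemma}

\begin{proof}
Suppose not. Then every $u\in R$ preserves $\Pi$, and hence annihilates $\kappa_0$. So $u$ acts on $\cT$, compatibly with its action on $\Pi$. For $\xi\in\ker B$ we obtain
\[
0=u(\xi(X))=(u\xi)(X)+\xi(uX).
\]
Thus every $\xi\in\ker B$ maps $\Pi$ into the image of $B$, which has dimension at most one. We show that $\dim\ker B\le1$, contrary to Lemma \ref{B}.

Let $r=0$. Then $(W\otimes\kappa)/\Pi=\Pi^*$, and the form $\ip{\xi w}{w'}$ on $\Pi$ is skew-symmetric. If the image of $\xi$ lies in the line spanned by $\lambda\in\Pi^*$, this form is a multiple of $\lambda\otimes\lambda$. So $\dim\ker B\le1$.

Let $r=1$, and choose a derivation $e\notin R$. Its restriction to $\kappa_0$ is an element $\bar e$ of $\cT$, and $B(\bar e)=eX\neq 0$ modulo $\Pi$. Hence $\cT=\ker B\oplus\langle\bar e\rangle$, and the elements of $\ker B$ have the form $\lambda\otimes eX$ with $\lambda\in\Pi^*$.

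For $u,v\in R$ we have $[e,u]X\in T$, so
\[
\ip{euX}{vX}=\ip{ueX}{vX}=-\ip{eX}{uvX}=0 .
\]
Also $\ip{euX}{X}=0$ and $eX\in\Pi^\perp$. Therefore every element of $\cT$ maps $\Pi$ into $\Pi^\perp/\Pi$.

This says that $\ip{\xi w}{w'}=0$ for all derivations $\xi$ of $\kappa_0$ and all $w,w'\in\Pi_0$. Apply a second derivation $\eta$, interchange $\xi$ and $\eta$, and subtract. Since $\ip{[\xi,\eta]w}{w'}=0$, the result is
\[
\ip{\xi w}{\eta w'}=\ip{\eta w}{\xi w'}.
\]
This identity extends by linearity to $\cT$ and $\Pi$. Take $\xi=\lambda\otimes eX$ and $\eta=\lambda'\otimes eX$. As $\ip{eX}{eX}\ne0$, the identity shows that $\lambda$ and $\lambda'$ are proportional. So again $\dim\ker B\le1$.
\end{proof}

\section{Kantor Revisited}\label{kantor}

Give the $3\times3$ matrices of trace zero the quadratic form defined by the second coefficient of the characteristic polynomial. Let $\fF$ be the flag variety, whose points are given by the matrices $ab^t$ with $a\cdot b=0$. On $\fF$ the polar form factorizes:
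\begin{equation}\label{flag}
\ip{ab^t}{a'b'^t}=-(a\cdot b')(a'\cdot b).
\end{equation}
If $p=3$, the scalar matrices form the radical and we factor them out. The variety $\fF$ remains embedded, since its secant and tangent lines consist of matrices of rank at most $2$.

The Hermitian matrices over $GF(q^2)$ give a $k$-structure in which Frobenius interchanges the two families of lines on $\fF$. The rational points of $\fF$ then correspond to the $q^3+1$ points of a Hermitian curve, and they form the \emph{unitary ovoid}.

For $p\ne3$ the quadratic space is the sum of three anisotropic planes and a plane with form $-(x^2+xy+y^2)$. So it is hyperbolic exactly when $q\equiv2\pmod3$. For $p=3$ the quadric is $Q(6,q)$, a hyperplane section of $Q^+(7,q)$.

For $p=2$, let $\fS=(\PP^1)^3$ be the Segre variety in $\PP(K^2\otimes K^2\otimes K^2)$. It lies on a quadric whose polar form is given, in affine coordinates on the three factors, by
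\begin{equation}\label{segre}
(x_1-x_1')(x_2-x_2')(x_3-x_3').
\end{equation}
Restriction of scalars of $\PP^1$ from $GF(q^3)$ gives a $k$-structure in which Frobenius permutes the three families of lines cyclically. The rational points form the \emph{Desarguesian ovoid}.

\begin{lemma}\label{descent}
Let $n=3$. Suppose that $s(P_1,P_2)=\ip{\phi(P_1)}{\phi(P_2)}$, where $\phi$ is a rational map over $K$ from $V$ to the cone over $\fF$ or, if $p=2$, over $\fS$. Suppose that Frobenius permutes the families of lines on $V$ transitively. Then $V(k)$ is a unitary or a Desarguesian ovoid, respectively.
\end{lemma}

\begin{proof}
The map $P\mapsto[s_P]$ is defined over $k$, and its fibre through $P$ lies in $P^\perp$. It is therefore generically finite. It factors through $[\phi]$, so $[\phi]$ is dominant. Hence $s$ has rank $8$, or rank $7$ if $p=3$.

In both cases $V$ spans a nondegenerate subspace, and $X\mapsto\phi$ extends to an isometry of that subspace with the space described above. It preserves the quadratic forms even when $p=2$, since both vanish on spanning sets. Thus $V_K$ is isomorphic to $\fF$ or $\fS$, and $D$ becomes the divisor (\ref{flag}) or (\ref{segre}).

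The automorphism groups of these varieties are $PGL_3\rtimes S_2$ and $PGL_2^3\rtimes S_3$. They preserve $D$, and their finite quotients permute the families of lines. By Lang's theorem, $V$ is isomorphic over $k$ to the form described above. The fibres of $D$ span the linear system of hyperplane sections, and $D$ determines the form up to a scalar. So this isomorphism is induced by a similitude over $k$.
\end{proof}

Now let $n=3$, and suppose that $V$ contains only finitely many lines $\ell_1(P),\ell_2(P),\dots$ through $P$, each defined over $K(V)$. They specialize to distinct lines on a dense open set, and we speak of \emph{$i$-lines}. By connectedness, a general $i$-line is the $i$-line at each of its points in this open set. So the $i$-lines form a surface $A_i$, over which $V$ is birationally a $\PP^1$-bundle. The field $K_i=K(A_i)$ consists of the functions that are constant on general $i$-lines.

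\begin{theo}\label{twolines}
Let $n=3$. Suppose that $V$ contains exactly two lines through $P$, that they are orthogonal, and that they are defined over a separable extension of $\kappa$. Then $V(k)$ is a unitary ovoid.
\end{theo}

\begin{proof}
The pairs $(P_1,P_2)$ with $P_2$ on a line of $V$ through a general $P_1$ form a variety over $k$ whose closure lies between $\Delta$ and $D$. It cannot be absolutely irreducible. Hence each line is defined over $K(V)$, and Frobenius interchanges them. Write $x(P)\in A_1$ and $y(P)\in A_2$ for the two lines.

\medskip\noindent\emph{Step 1: two general lines of one family are joined by a line of the other.}
Let $M_1$ be the surface swept out by the $2$-lines through points of $\ell_1(P)$, and define $M_2$ symmetrically. Intersecting lines of the two families are orthogonal, so $M_1\subset P^\perp$.

If $x(M_1)$ is not dense in $A_1$, then $M_1$ is a union of $1$-lines. Since it contains $\ell_2(P)$, it equals $M_2$. It is then stable, contrary to Lemma \ref{rat}(i). The same argument applies to $M_2$, and this proves the claim.

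It follows that two general points are connected by a general chain of three lines. In particular $K_1\cap K_2=K$.

\medskip\noindent\emph{Step 2: if $P_1,P_2$ are general points of a general $i$-line, then $s_{P_1}/s_{P_2}\in K_i$.}
Let $\ell$ be that line, and let $\ell'$ be another general $i$-line. The point where a joining line meets $\ell'$ is orthogonal to all of $\ell$. So the linear forms $\ip{P_1}{\cdot}$ and $\ip{P_2}{\cdot}$ are proportional on $\ell'$, as claimed.

This point of $\ell'$ is the only one orthogonal to $\ell$, since $D\ne V\times V$. It therefore depends rationally on $\ell$ and $\ell'$.

\medskip\noindent\emph{Step 3: factorization of $s$.}
Fix a general point $P_0$. For general $x\in A_1$, let the $2$-line joining $x$ to $x(P_0)$ meet them in $P_1(x)$ and $P_2(x)$ respectively. By Step 2,
\[
\sigma(x,\cdot)=s_{P_1(x)}/s_{P_2(x)}\in K_2
\]
defines a rational function $\sigma$ on $A_1\times A_2$. For a general point $P'$ of $x$, two applications of Step 2 give $s_{P'}\in\sigma(x,\cdot)\,s_{P_0}K_1$. Hence the symmetric function
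\[
t(P',P'')=\frac{s(P',P'')}{\sigma(x(P'),y(P''))\,\sigma(x(P''),y(P'))}
\]
satisfies $t(P',\cdot)\in s_{P_0}K_1$. So every ratio $t(P',\cdot)/t(\tilde P',\cdot)$ lies in $K_1$.

By the symmetry of $t$, this means that the ratio is constant when $P'$ and $\tilde P'$ lie on a $1$-line. When they lie on a $2$-line, Step 2 shows that the ratio lies in $K_2$ as well, so again it is constant. By Step 1 it is always constant. Thus $t(P',P'')=\rho(P')\rho(P'')$ for some $\rho\in K(V)$.

\medskip\noindent\emph{Step 4: $\sigma$ has rank at most $3$.}
For a general $2$-line $y$, let $U_y$ be the span of the functions $\sigma(x,\cdot)$, where $x$ runs over the general $1$-lines meeting $y$. The pairing is linear along $y$, so Step 3 gives $\dim U_y\le2$.

Fix general $x_0\in A_1$ and $y_0\in A_2$. A general $x\in A_1$ is joined to $x_0$ by a $2$-line $y$, and $y$ is joined to $y_0$ by a $1$-line $x_1$. Here $x_0$ is general among the $1$-lines meeting $y$, so $\sigma(x_0,\cdot)$ and $\sigma(x_1,\cdot)$ span $U_y$. Therefore every $\sigma(x,\cdot)$ lies in $U_{y_0}+\langle\sigma(x_0,\cdot)\rangle$.

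\medskip
We can now write $\sigma(x,y)=a(x)\cdot b(y)$ with $a\in K_1^3$ and $b\in K_2^3$. Since $s$ vanishes on $\Delta$, we have $a\cdot b=0$ on $V$. By (\ref{flag}), Lemma \ref{descent} applies to a constant multiple of $\phi=\rho\,ab^t$.
\end{proof}

\section{The case $q$ odd}\label{odd}

In this section $p$ is odd, and we extend scalars from $\kappa$ to $K(V)$.

\begin{lemma}\label{r1}
We have $r=1$, and $uuX\in T^\perp$ for all $u\in R$.
\end{lemma}

\begin{proof}
Let $u,v,w\in R$. The expression $\ip{uvX}{wX}$ is symmetric in $u,v$, because $[u,v]X\in T$. It is skew in $v,w$, as we see by applying $u$ to $\ip{vX}{wX}=0$. So it vanishes. Also $\ip{uvX}{X}=-\ip{vX}{uX}=0$. Hence $uvX\in\Pi^\perp$. If $r=0$ then $\Pi^\perp=\Pi$, contrary to Lemma \ref{nondeg}.

For any derivation $e$ we have
\[
\ip{uuX}{eX}=-\ip{uX}{euX}=-\tfrac12\, e\ip{uX}{uX}=0 .\qedhere
\]
\end{proof}

The quadratic form $Q(uX)$ is now a nonzero multiple of $\theta(u)^2$, where $\theta$ is a linear form with kernel $R$. So $s$ has order two in the local ring of $V\times V$ along $\Delta$. It is divisible by the equations of $D_1$ and $D_2$, and therefore
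\[
s=US_1S_2,
\]
where $U$ is a unit and $S_1,S_2$ both have linear part $\theta$.

For a derivation $u$, write $u$ and $u'$ for its actions on the first and second entry. On $\Delta$ we have $u'S_i=\theta(u)=-uS_i$. For $u,v\in R$ define the bilinear forms
\[
\beta_i(u,v)=uv'S_i|_\Delta,\qquad \omega(u,v)=\theta([u,v]).
\]
The derivation $u+u'$ is tangent to $\Delta$. Applying it to $v'S_i$ and $vS_i$, which vanish on $\Delta$, gives
\[
u'v'S_i|_\Delta=-\beta_i(u,v),\qquad uvS_i|_\Delta=-\beta_i(v,u).
\]
Hence $\beta_i(u,v)-\beta_i(v,u)=-\omega(u,v)$. So $\beta_i=m_i-\omega/2$ with $m_i$ symmetric.

\begin{lemma}\label{m}
We have $m_1=-m_2\ne0$.
\end{lemma}

\begin{proof}
We differentiate $US_1S_2$ and restrict to $\Delta$. A term vanishes if some $S_i$ receives no derivation, or receives just one and that one is in $R$.

Let $u,v\in R$ and $\theta(e)=1$. Applying $uue'$ and using Lemma \ref{r1},
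\[
0=\ip{uuX}{eX}=-U\,(m_1+m_2)(u,u).
\]
So $m_1=-m_2$; call this form $m$. Applying $uuv'v'$,
\begin{equation}\label{four}
\ip{uuX}{vvX}=U\bigl(\omega(u,v)^2-4m(u,v)^2-2m(u,u)m(v,v)\bigr).
\end{equation}

Suppose that $m=0$. Taking $v=u$ shows that $uuX$ is a singular vector of $T^\perp$, so it lies in $\Pi$. Then (\ref{four}) gives $\omega=0$. Now both $uvX+vuX$ and $uvX-vuX=[u,v]X$ lie in $\Pi$, contrary to Lemma \ref{nondeg}.
\end{proof}

The equation $m(u,u)=0$ defines a quadric cone $C_P$ in $\PP(\Pi_P)$, with vertex containing $P$.

\begin{lemma}\label{curve}
Suppose that a smooth formal curve on $V$, centred at a general point $P_2$, lies in a singular subspace. Then its tangent line lies in $C_{P_2}$.
\end{lemma}

\begin{proof}
Let $c(t)$ be the curve, with direction $u$. The vector $uX$ is singular, so $u\in R$. Since $s(c(t),c(t'))=0$, one of the series $S_i(c(t),c(t'))$ vanishes. Its coefficient of $tt'$ is $\beta_i(u,u)=\pm m(u,u)$.
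\end{proof}

\begin{theo}\label{oddthm}
If $q$ is odd, then $n=3$ and $V(k)$ is a unitary ovoid.
\end{theo}

\begin{proof}
Let $(P_1,P_2)$ be a general point of $\Sigma$, and let $\Gamma$ be the reduced component of $\Sigma(P_1)$ through $P_2$. Then $\Gamma\subseteq\PP(\Pi_{P_1})$, a space of dimension $n-1$ which is not contained in $V$, by Lemma \ref{rat}(i). So $\dim\Gamma=n-2$.

By Lemma \ref{curve}, the projective tangent space $\Lambda$ of $\Gamma$ at $P_2$ lies in $C_{P_2}$. Thus $\Lambda$ is a hyperplane of both $\PP(\Pi_{P_1})$ and $\PP(\Pi_{P_2})$. These two spaces are distinct, because $\gamma$ is generically finite. So $\Lambda$ is their intersection, and it contains $P_1$.

Two things follow. The cone $C_{P_2}$ contains a hyperplane, so it is a union of at most two hyperplanes. It also contains $P_1$, so it contains the fibre of $\Sigma$ over the second entry $P_2$. That fibre has dimension at least $n-2$. Hence $V$ contains a hyperplane $\Lambda_1$ of the cone $C_P$.

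By Lemma \ref{rat}(i), $\Lambda_1$ is not stable. By Lemma \ref{curve}, all its conjugates lie in $C_P$. So it has exactly one other conjugate $\Lambda_2$. The linear space $\Lambda_1\cap\Lambda_2$ is stable, contains $P$, lies in $V\cap P^\perp$, and has dimension $n-3$. Therefore $n=3$.

Now $\Lambda_1$ and $\Lambda_2$ are orthogonal lines, given by the two distinct roots of a binary quadratic form. By Lemma \ref{curve} they are the only lines of $V$ through $P$. Theorem \ref{twolines} completes the proof.
\end{proof}

\section{The case $q$ even}\label{even}

Let $p=2$ and $n=3$. By Lemma \ref{rank} we have $T=T^\perp=\Pi$, and we identify the quotient by $T$ with $T^*$.

The trilinear form $C(u,v,w)=\ip{uvX}{wX}$ is symmetric in $u,v$. It is symmetric in $v,w$, as we see by differentiating $\ip{vX}{wX}=0$. It vanishes when $u=v$, because $uu$ is a derivation. So $C$ is alternating. By Lemma \ref{nondeg} it is a nonzero multiple of the determinant.

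Expand $X$ in local coordinates at $P$, and let $\II(u)\in T^*$ be the term of degree two, taken modulo $T$. This is a quadratic map with polarization $C$. Put $f(u)=\ip{\II(u)}{uX}$. The terms of degrees two and three in $Q(X)=0$ give
\begin{equation}\label{exp}
\ip{\II(u)}{X}=Q(uX),\qquad s_P=Q(uX)+f(u)+\cdots,
\end{equation}
and since $C$ is alternating,
\begin{equation}\label{df}
\partial_vf(u)=\ip{\II(u)}{vX}.
\end{equation}
If $c_0+c_1t+c_2t^2+\cdots$ is a formal curve on the cone over $V$ with direction $u$, then $c_2\equiv\II(u)$ modulo the tangent space. In particular $\II$ vanishes on the direction of any line of $V$.

\begin{lemma}\label{tangent}
Let $(P_1,P_2)$ be a general point of $\Sigma$. Then $\Sigma(P_1)$ is a curve, and its tangent line at $P_2$ is $P_1P_2$. The direction $u$ of this line at $P_2$ satisfies $Q(uX)=f(u)=0$.

If moreover $\II(u)=0$, and $\II$ vanishes in only finitely many directions, then $V$ contains a line through $P$.
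\end{lemma}

\begin{proof}
Take a smooth formal curve $c(t)$ in $\Sigma(P_1)$ centred at $P_2$, with direction $u$. Differentiating $P_1\perp T_{c(t)}$ gives $\ip{P_1}{uvX}=0$ for all $v$, where we evaluate at $P_2$. As $P_1\in T_{P_2}$, we can write $P_1=\lambda X+wX$ with $w\ne0$. Then $C(u,\cdot,w)=0$, so $u$ is proportional to $w$. This proves the first assertion.

The line joins two orthogonal points of $\cQ$, so $Q(uX)=0$. The vectors $c_1,c_2$ lie in the isotropic space $T_{P_1}$, so $f(u)=0$.

Under the last hypothesis, the fibre of $\Sigma$ over the second entry $P_2$ is a curve contained in finitely many lines through $P_2$. One of these lines lies in $V$.
\end{proof}

We distinguish two types, according to the restriction of $Q$ to $T$.

\subsection{Type I: $Q$ does not vanish on $T$}

\begin{prop}\label{typeI}
In this case $V(k)$ is a unitary ovoid.
\end{prop}

\begin{proof}
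The form $Q(uX)$ is the square of a nonzero linear form over $\Omega$. As in Section \ref{odd}, $s=US_1S_2$, where $S_1$ and $S_2$ have the same linear part $\theta$. The singular points of $\PP(T)$ form the plane $\pi_P$ given by $\theta=0$.

Both $S_i$ vanish to order at least two along $\ker\theta$, so $f=0$ on $\ker\theta$. By (\ref{exp}) and (\ref{df}), for $u\in\ker\theta$ the vector $\II(u)$ is orthogonal to $\pi_P$. Thus $\II(u)=\mu(u)\theta$, where $\mu$ is a binary quadratic form on $\ker\theta$. Its polarization is nonzero, so it has two distinct roots. By (\ref{exp}) these are the only zeros of $\II$.

Take $P_1,P_2,u$ and $c(t)$ as in Lemma \ref{tangent}, and suppose that $\II(u)\ne0$. The curve $\Sigma(P_1)$ lies in $\pi_{P_1}$, so $c_0,c_1,c_2$ span this plane. Hence $\pi_{P_1}$ and $\pi_{P_2}$ are distinct orthogonal planes meeting in a line, and they span a generator.

Each singular plane lies in exactly one generator from each family. This gives two rational maps $G^+$ and $G^-$ on $V$, defined over $k$, whose fibres through $P$ lie in $P^\perp$. We have just shown that one of them is constant on a component of $\Sigma(P_1)$. This contradicts Lemma \ref{rat}(iii).

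So $\II(u)=0$, and $V$ contains one of the two lines given by $\mu=0$. By Lemma \ref{rat}(i) it contains both. Theorem \ref{twolines} now applies.
\end{proof}

\subsection{Type II: $Q$ vanishes on $T$}

Here $T$ is a generator. The full polarization of $f$ is $C\ne0$, so by (\ref{exp}) the function $s$ has order three along $\Delta$. Frobenius fixes none of its prime factors. It therefore permutes cyclically three components $D_1,D_2,D_3$, each smooth along $\Delta$.

Consequently $f=\theta_1\theta_2\theta_3$ with linear forms $\theta_i$. They are independent, because $C$ is nondegenerate. Writing $u_i=\theta_i(u)$, equation (\ref{df}) becomes
\begin{equation}\label{II}
\II(u)=u_2u_3\,\theta_1+u_1u_3\,\theta_2+u_1u_2\,\theta_3 .
\end{equation}
The zeros of $\II$ are the three coordinate axes.

Interchanging the two entries preserves each $\ker\theta_i$, and hence each $D_i$. As $D_1$ and $D_2$ are transversal along $\Delta$, it also preserves $\Sigma$. The fibres $D_i(P)$ and $\Sigma(P)$ are irreducible: their components are conjugate over $K(V)$, so all pass through $P$, where these fibres are smooth.

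\begin{lemma}\label{three}
The variety $V$ contains exactly three lines through $P$, one along each axis.
\end{lemma}

\begin{proof}
Take $P_1,P_2,u$ and $c(t)$ as in Lemma \ref{tangent}, and suppose that $\II(u)\ne0$. Since $f(u)=0$, exactly one coordinate $u_i$ vanishes. Let $\pi_P\subset\PP(T_P)$ be the plane $\theta_i=0$, and let $G_P$ be the generator through it other than $T_P$.

We have $P_1\in\pi_{P_2}$. By the symmetry of $\Sigma$, the curve $\Sigma(P_1)$ lies in $\pi_{P_1}$, so $c_0,c_1,c_2$ span $\pi_{P_1}$. By (\ref{II}), $c_2$ is orthogonal to $\pi_{P_2}$ and is not in $T_{P_2}$. Thus the two planes span a generator different from $T_{P_2}$, and by symmetry different from $T_{P_1}$. Hence $G_{P_1}=G_{P_2}$.

Let $\Phi\subset P^\perp$ be the component through $P$ of the fibre of $G$. It contains $\Sigma(P)$. If $\Phi$ is a curve, then it equals $\Sigma(P)$. If $\Phi$ is a surface, then it is one of the $D_j(P)$. Applying Frobenius, each $D_j(P)$ is then a component of the fibre of a rational map, and so is $\Sigma(P)$.

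In both cases $\Sigma(P_2)=\Sigma(P_1)$ for general $(P_1,P_2)\in\Sigma$. Fix $P_2$ and vary $P_1$. By Lemma \ref{tangent}, every general point of this curve lies on its tangent line at $P_2$. So the curve is a line, and $\II(u)=0$, a contradiction.

Therefore $\II(u)=0$, and $V$ contains the line along one axis. The other two are its conjugates.
\end{proof}

\begin{prop}\label{typeII}
In this case $V(k)$ is a Desarguesian ovoid.
\end{prop}

\begin{proof}
Let $\ell_i(P)$ be the line along the $i$th axis. The $3$-lines through points of $\ell_2(P)$ sweep out a surface in $P^\perp$ that contains $\ell_2(P)$ and $\ell_3(P)$. This surface must be $D_1(P)$. So $D_1(P)$ depends only on $\ell_2(P)$, and similarly only on $\ell_3(P)$. It is therefore unchanged as $P$ moves within it.

Thus the surfaces $D_1(P)$ are the general fibres of a rational map $x_1$ from $V$ to a curve, and we may take these fibres to be reduced. A general $1$-line is not contained in a fibre. On such a line $s_P$ is given by a nonzero linear form, which is divisible by the equation of the fibre $D_1(P)$. Hence $x_1$ has degree one on general $1$-lines, and its target is $\PP^1$. Define $x_2$ and $x_3$ in the same way, and put
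\[
t(P',P'')=s(P',P'')\Big/\prod_{i=1}^3\bigl(x_i(P')-x_i(P'')\bigr).
\]

On a general $i$-line, $x_i$ is a coordinate, the other $x_j$ are constant, and the linear form $\ip{P'}{\cdot}$ vanishes at $x_i=x_i(P')$. So every ratio $t(P',\cdot)/t(\tilde P',\cdot)$ is constant on the lines of all three families. Being constant on $2$-lines and $3$-lines, it is a function of $x_1$. Being constant on $1$-lines as well, it is constant.

Hence $t(P',P'')=\rho(P')\rho(P'')$ for some $\rho\in K(V)$. By (\ref{segre}), Lemma \ref{descent} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=2$ and $n\ge4$ there is no ovoid, by \cite{BM}. In the other cases $V$ is exceptional, by Theorem \ref{weil}. Theorem \ref{oddthm} and Propositions \ref{typeI} and \ref{typeII} show that $n=3$ and that $V(k)$ is a unitary or a Desarguesian ovoid.

The ovoid $O$ contains all but at most one point of $V(k)$. A point of $\cQ$ outside the ovoid $V(k)$ is orthogonal to $q^2+1$ of its points, and so cannot belong to $O$. Hence $O=V(k)$.
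\end{proof}

\end{document}
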